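\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{List Coloring the Cartesian Product of a Strongly Chromatic-Choosable Graph and a Complete Bipartite Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For a graph $M$, let $f_a(M)$ be the least $b$ with $\chi_\ell(M \square K_{a,b}) = \chi_\ell(M)+a$. Kaul and Mudrock asked whether a strongly $k$-chromatic-choosable graph $M$ can violate the formula $f_a(M) = P_\ell(M,k+a-1)^a$, where $P_\ell$ is the list color function. They proved the formula for $a<k$, and Kaul, Marciaga, and Mudrock proved it for all $a$ when $M$ is complete. We prove it for all $a$ under a local condition on a single edge of $M$. The condition holds for odd cycles, for graphs with a dominating vertex, and for graphs on at most $2k-1$ vertices. For an arbitrary strongly $k$-chromatic-choosable graph, we prove the formula for all but at most $\log_2 k+5$ values of $a$. Any exception satisfies $k \leq a < 40k\log_2 k$, and even there the relative error is at most $2k/4^k$.
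\end{abstract}

\section{Introduction}\label{intro}

Graphs in this paper are finite and simple, and undefined terms are as in West~\cite{W01}. We write $\N$ for the set of positive integers and $[k]$ for $\{1,\dots,k\}$. A vertex $v$ of a graph $G$ has degree $d_G(v)$, neighborhood $N_G(v)$, and closed neighborhood $N_G[v]=N_G(v)\cup\{v\}$. The subscript is dropped when the graph is $M$. The maximum degree of $G$ is $\Delta(G)$, the subgraph induced by $S\subseteq V(G)$ is $G[S]$, and the join of $G$ and $H$ is $G\vee H$. An empty product equals $1$.

\subsection{List Coloring Cartesian Products}

List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}. A \emph{list assignment} $L$ for $G$ gives each vertex $v$ a set $L(v)$ of colors. It is a \emph{$k$-assignment} if all lists have size $k$, and it is \emph{constant} if all lists are equal. A \emph{proper $L$-coloring} picks a color from each list so that adjacent vertices get different colors. If such a coloring exists for every $k$-assignment, then $G$ is \emph{$k$-choosable}, and the least such $k$ is the \emph{list chromatic number} $\chi_\ell(G)$. We use the same letter for a list assignment and for its restriction to a subgraph.

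The \emph{Cartesian product} $G\square H$ has vertex set $V(G)\times V(H)$. Two of its vertices are adjacent when they agree in one coordinate and are adjacent in the other. Borowiecki, Jendrol, Kr\'al, and Mi\v{s}kuf studied the list chromatic number of such products, and their results include the following.

\begin{thm}[\cite{BJ06}] \label{thm: Borow}
For every graph $G$ and all $a,b\in\N$, we have $\chi_\ell(G\square K_{a,b})\leq \chi_\ell(G)+a$, with equality if $b\geq(\chi_\ell(G)+a-1)^{a|V(G)|}$.
\end{thm}

Hence there is a number $f_a(G)\in\N$ such that $\chi_\ell(G\square K_{a,b})=\chi_\ell(G)+a$ if and only if $b\geq f_a(G)$. In this notation, the classical result on list coloring $K_{a,b}$ reads $f_a(K_1)=a^a$.

\subsection{The List Color Function and Strong Chromatic-Choosability}

Let $P(G,L)$ count the proper $L$-colorings of $G$. The \emph{list color function} $P_\ell(G,m)$ of Kostochka and Sidorenko~\cite{AS90} is the least value of $P(G,L)$ over all $m$-assignments $L$. It agrees with the chromatic polynomial for complete graphs and also for cycles~\cite{KN16}. In particular, $P_\ell(C_{2l+1},m)=(m-1)^{2l+1}-(m-1)$.

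A graph $M$ is \emph{strongly $k$-chromatic-choosable} if $\chi(M)=k$, deleting any vertex lowers the chromatic number, and $M$ has a proper $L$-coloring for every non-constant $(k-1)$-assignment $L$. Kaul and Mudrock~\cite{KM18} introduced these graphs as an extension of the strongly critical graphs of Stiebitz, Tuza, and Voigt~\cite{STV09}. Complete graphs and odd cycles are the basic examples. The class is large: Bernshteyn, Kaul, Mudrock, and Sharma~\cite{BK24} showed that it contains $G\vee K_t$ whenever $G$ is vertex-critical and $t\geq 3|E(G)|$. We will use the following properties.

\begin{pro}[\cite{KM18}] \label{pro: basic}
Let $M$ be strongly $k$-chromatic-choosable with $k\geq2$.
\begin{enumerate}[i)]
\item We have $\chi_\ell(M)=k$, and $M-v$ is $(k-1)$-choosable for each $v\in V(M)$.
\item If all lists of $L$ have size at least $k-1$ and $M$ has no proper $L$-coloring, then $L$ is a constant $(k-1)$-assignment.
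\item For each $t\in\N$, the graph $M\vee K_t$ is strongly $(k+t)$-chromatic-choosable.
\item If $k=2$, then $M=K_2$. If $k=3$, then $M$ is an odd cycle.
\end{enumerate}
\end{pro}

\subsection{Motivating Question and Results}

Kaul and Mudrock related $f_a$ to the list color function as follows.

\begin{thm}[\cite{KM19}] \label{thm: KM}
For every graph $G$ and $a\in\N$, we have $f_a(G)\leq P_\ell(G,\chi_\ell(G)+a-1)^a$. If $M$ is strongly $k$-chromatic-choosable, then $f_a(M)=P_\ell(M,k+a-1)^a$ for $a\leq k-1$, and $f_a(M)\geq 2^{1-k}P_\ell(M,k+a-1)^a$ for all $a$.
\end{thm}

Call $a\in\N$ \emph{exceptional} for a strongly $k$-chromatic-choosable graph $M$ if $f_a(M)<P_\ell(M,k+a-1)^a$. Thus $f_a(M)=P_\ell(M,k+a-1)^a$ for every $a$ that is not exceptional.

\begin{ques}[\cite{KM19}] \label{ques: main}
Does any strongly chromatic-choosable graph have an exceptional value?
\end{ques}

Kaul, Marciaga, and Mudrock ruled out the complete graphs.

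\begin{thm}[\cite{KMM25}] \label{thm: KMM}
For all $n,a\in\N$, we have $f_a(K_n)=\left(\frac{(n+a-1)!}{(a-1)!}\right)^a$.
\end{thm}

To our knowledge, $f_a(M)$ has not been determined for any non-complete strongly $k$-chromatic-choosable graph $M$ and any $a\geq k$; the smallest such case is $f_3(C_5)$. Our first result extends Theorem~\ref{thm: KMM} to all strongly chromatic-choosable graphs that have one suitable edge.

\begin{thm} \label{thm: edge}
Let $M$ be strongly $k$-chromatic-choosable. Suppose $M$ has an edge $uv$ such that at most one vertex of $N(u)-N[v]$ has degree greater than $2k-4$. Then for each $a\in\N$, $\chi_\ell(M\square K_{a,b})=k+a$ if and only if $b\geq P_\ell(M,k+a-1)^a$.
\end{thm}

\begin{cor} \label{cor: classes}
An $n$-vertex strongly $k$-chromatic-choosable graph $M$ with $k\geq2$ has no exceptional value if $\Delta(M)\geq n-2$, or if $\Delta(M)\leq 2k-4$, or if $n\leq 2k-1$.
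\end{cor}

The first condition covers every strongly chromatic-choosable graph of the form $G\vee K_t$, so it covers the complete graphs and the joins from~\cite{BK24}. The second covers odd cycles. The third covers the Dirac graphs and $E_k$-graphs of~\cite{STV09}. When the list color function is known, the threshold is explicit. In the next statement $C_{2l+1}\vee K_0$ means $C_{2l+1}$.

\begin{cor} \label{cor: cycles}
For all $a,l\in\N$ and integers $t\geq0$, $\chi_\ell((C_{2l+1}\vee K_t)\square K_{a,b})=t+a+3$ if and only if
\[b\geq\left(\frac{(t+a+2)!}{(a+2)!}\left((a+1)^{2l+1}-(a+1)\right)\right)^a.\]
\end{cor}

Our second result applies to every strongly chromatic-choosable graph.

\begin{thm} \label{thm: all}
Let $M$ be strongly $k$-chromatic-choosable with $k\geq2$.
\begin{enumerate}[i)]
\item We have $f_a(M)=P_\ell(M,k+a-1)^a$ for every $a\geq 40k\log_2k$.
\item We have $f_a(M)=P_\ell(M,k+a-1)^a$ for all but at most $\log_2k+5$ values of $a\in\N$.
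\item We have $f_a(M)\geq\left(1-2k/4^k\right)P_\ell(M,k+a-1)^a$ for every $a\in\N$.
\end{enumerate}
\end{thm}

These bounds do not depend on the order of $M$. They fall short of a complete answer to Question~\ref{ques: main}: we do not exclude exceptional values with $4\leq k\leq a<40k\log_2k$ for graphs that fail the hypothesis of Theorem~\ref{thm: edge}.

We work with the bad colorings of~\cite{KM19}, and we take two ideas from~\cite{KMM25}. One is to count separately the colorings that are the only bad coloring for some copy of $M$. The other is that the lists which permit the remaining colorings also admit extra colorings. In~\cite{KMM25} the extra colorings are counted greedily and compared with the product formula for $P_\ell(K_n,m)$. No such formula is available in general. We instead alter a single list and appeal to the minimality in the definition of $P_\ell$. Subsection~\ref{tools} carries this out, Subsection~\ref{technical} supplies the counting estimates that it calls for, and Subsection~\ref{main} finishes the proofs. Theorem~\ref{thm: KMM} is not used.

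\section{Proofs of Theorems~\ref{thm: edge} and~\ref{thm: all}}

Throughout this section, $M$ is a strongly $k$-chromatic-choosable graph on $n$ vertices with $k\geq2$. Since $M$ is vertex-critical, its minimum degree is at least $k-1$. By Theorem~\ref{thm: KM}, every exceptional value is at least $k$, so we assume $a\geq k$. Put
\[m=k+a-1\qquad\text{and}\qquad P=P_\ell(M,m).\]
For $v,w\in V(M)$, define
\[A(w)=\max\{2,\,m-d(w)\}\qquad\text{and}\qquad \Lambda_v=\prod_{w\in V(M)-\{v\}}A(w).\]

Let $H=M\square K_{a,b}$ with $b=f_a(M)$, and let $X=\{x_1,\dots,x_a\}$ and $Y$ be the partite sets of $K_{a,b}$. Fix an $m$-assignment $L$ for which $H$ has no proper $L$-coloring. For $j\in[a]$, define an $m$-assignment $L_j$ for $M$ by $L_j(w)=L(w,x_j)$. Let $\mathcal{C}$ be the set of proper $L$-colorings of $H_X=H[V(M)\times X]$. We write its elements as $c=(c_1,\dots,c_a)$, where $c_j$ is a proper $L_j$-coloring of $M$. Then
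\[|\mathcal{C}|=\prod_{j=1}^aP(M,L_j)\geq P^a>0.\]

\subsection{Important Tools} \label{tools}

For $c\in\mathcal{C}$ and $w\in V(M)$, let $S_c(w)=\{c_1(w),\dots,c_a(w)\}$. We call $c$ \emph{bad for $y\in Y$} if $M$ cannot be properly colored from the lists $L(w,y)-S_c(w)$. Since no element of $\mathcal{C}$ extends to $H$, each one is bad for some $y$. Two lemmas of Kaul and Mudrock give the following for our choice of $L$.

\begin{lem}[\cite{KM19}] \label{lem: KM}
For each $w\in V(M)$, the lists $L_1(w),\dots,L_a(w)$ are pairwise disjoint. For each $y\in Y$, at most $2^{k-1}$ elements of $\mathcal{C}$ are bad for $y$.
\end{lem}

In particular,
\begin{equation} \label{eq: unique}
S_c(w)\cap L_j(w)=\{c_j(w)\}\qquad\text{for all } c\in\mathcal{C},\ w\in V(M),\ j\in[a].
\end{equation}

Call $c\in\mathcal{C}$ \emph{shared} if there are $c'\in\mathcal{C}-\{c\}$ and $y\in Y$ such that $c$ and $c'$ are both bad for $y$. Let
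\[F_j(w)=L_j(w)-\bigcup_{w'\in N(w)}L_j(w').\]
The colors in $F_j(w)$ are \emph{free} at $w$, in the sense that no neighbor of $w$ can use them. We first show that a shared coloring forces two free colors at every vertex of $M$.

\begin{lem} \label{lem: shared}
If $c\in\mathcal{C}$ is shared, then there is a color $q$ with the following property. For each $w\in V(M)$ there is a $j\in[a]$ such that $c_j(w)=q$, $q\in F_j(w)$, and $|F_j(w)|\geq2$.
\end{lem}

\begin{proof}
Let $c$ and $c'\neq c$ be bad for $y$. By Proposition~\ref{pro: basic}(ii), there are sets $K$ and $K'$ of size $k-1$ such that for every $w\in V(M)$,
\[L(w,y)=K\cup S_c(w)=K'\cup S_{c'}(w),\]
where both unions are disjoint. If $K=K'$, then $S_c(w)=S_{c'}(w)$ for all $w$, and (\ref{eq: unique}) gives $c=c'$. So we can choose $q\in K'-K$. This color lies in $S_c(w)$ for every $w$.

Fix $w$, and let $j$ satisfy $c_j(w)=q$. If $q\in L_j(w')$ for a neighbor $w'$ of $w$, then $c_j(w')=q$ by (\ref{eq: unique}), although $c_j$ is proper. Hence $q\in F_j(w)$.

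Now let $q'=c'_j(w)$. Then $q'\in L(w,y)-K'$, so $q'\neq q$. By (\ref{eq: unique}) we have $q'\notin S_c(w)$, and therefore $q'\in K-K'$. The argument above, with $c$ and $c'$ interchanged, shows that $q'\in F_j(w)$. Thus $|F_j(w)|\geq2$.
\end{proof}

For the rest of this subsection, fix an edge $uv$ of $M$. Let $J=\{j\in[a]:|F_j(v)|\geq2\}$, and put
\[\xi_j=\frac{|F_j(v)|\,P(M-v,L_j)}{P(M,L_j)}\qquad\text{and}\qquad\xi=\sum_{j\in J}\xi_j.\]
Each color in $F_j(v)$ is given to $v$ by exactly $P(M-v,L_j)$ proper $L_j$-colorings of $M$. So $\xi_j$ is the proportion of proper $L_j$-colorings that give $v$ a free color. It follows that $0\leq\xi_j\leq1$ and $0\leq\xi\leq a$.

\begin{lem} \label{lem: loss}
We have
\[f_a(M)\geq\left(1-(1-2^{1-k})\frac{\xi}{\Lambda_v}\right)|\mathcal{C}|\geq\left(1-\frac{\xi}{\Lambda_v}\right)|\mathcal{C}|.\]
\end{lem}

\begin{proof}
Let $\mathcal{S}$ be the set of shared colorings. Send each $c\in\mathcal{C}$ to a vertex of $Y$ for which it is bad. A coloring outside $\mathcal{S}$ is the only one sent to its image, and by Lemma~\ref{lem: KM} no vertex receives more than $2^{k-1}$ colorings. Hence $b\geq|\mathcal{C}|-|\mathcal{S}|+2^{1-k}|\mathcal{S}|$. It remains to prove that $|\mathcal{S}|/|\mathcal{C}|\leq\xi/\Lambda_v$.

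Let $Q$ be the set of colors $q$ such that for each $w\in V(M)$ there is an index $j=j(q,w)$ with $q\in F_j(w)$ and $|F_j(w)|\geq2$. This index is unique by Lemma~\ref{lem: KM}. Choose $c\in\mathcal{C}$ uniformly at random. For $q\in Q$, let $E_q$ be the event that $c_{j(q,w)}(w)=q$ for all $w\in V(M)$. By Lemma~\ref{lem: shared}, if $c$ is shared, then some $E_q$ occurs.

Fix $q\in Q$, and let $I=\{(w,x_{j(q,w)}):w\in V(M)-\{v\}\}$. Since $q\in F_{j(q,w)}(w)$ for all $w$, the set $I$ is independent in $H_X$. Condition on the colors of all vertices of $H_X$ outside $I$. The vertices of $I$ are then colored independently, each uniformly from the colors in its list that are absent from its neighbors. For $(w,x_j)\in I$, this set of colors contains $F_j(w)$ and has size at least $m-d(w)$, so its size is at least $A(w)$. With $j=j(q,v)$, we obtain
\[\Pr[E_q]\leq\frac{\Pr[c_j(v)=q]}{\Lambda_v}=\frac{P(M-v,L_j)}{\Lambda_v\,P(M,L_j)}.\]
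The index $j(q,v)$ lies in $J$, and each $j\in J$ arises from at most $|F_j(v)|$ colors $q$. Summing over $q\in Q$ gives $|\mathcal{S}|/|\mathcal{C}|\leq\xi/\Lambda_v$.
\end{proof}

Next we show that free colors make $|\mathcal{C}|$ larger than $P^a$. Given a list assignment $L'$ for $M-v$ and a color $p$, let $B_v(L',p)$ be the number of proper $L'$-colorings of $M-v$ that use $p$ on at least one vertex of $N(v)$.

\begin{lem} \label{lem: gain}
For each $j\in[a]$, there is a set $T\subseteq L_j(u)$ with $|T|=|F_j(v)|$ such that
\[P(M,L_j)\geq P+\sum_{p\in T}B_v(L_j,p).\]
\end{lem}

\begin{proof}
Since $|L_j(u)-L_j(v)|=|L_j(v)-L_j(u)|\geq|F_j(v)|$, we can choose $T\subseteq L_j(u)-L_j(v)$ of size $|F_j(v)|$. Replace the list of $v$ by $(L_j(v)-F_j(v))\cup T$. Removing a free color destroys $P(M-v,L_j)$ proper colorings, and adding a color $p\in T$ creates $P(M-v,L_j)-B_v(L_j,p)$ of them. The new $m$-assignment therefore admits exactly $P(M,L_j)-\sum_{p\in T}B_v(L_j,p)$ proper colorings. By the definition of the list color function, this number is at least $P$.
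\end{proof}

Comparing the last two lemmas gives a necessary condition for $a$ to be exceptional that no longer involves the product graph.

\begin{lem} \label{lem: key}
Suppose $a$ is exceptional, $uv\in E(M)$, and $\Lambda_v>a$. Then there are an $m$-assignment $L'$ for $M-v$ and a set $T\subseteq L'(u)$ with $|T|\geq2$ such that
\[\frac{1}{|T|}\sum_{p\in T}B_v(L',p)<\frac{\min\{P(M-v,L'),\,P/2\}}{\Lambda_v-a}.\]
\end{lem}

\begin{proof}
Suppose there are no such $L'$ and $T$. Let $j\in J$ and $r=|F_j(v)|$. We have $\xi_jP\leq\xi_jP(M,L_j)=rP(M-v,L_j)$, and also $\xi_jP\leq P\leq rP/2$. So Lemma~\ref{lem: gain} gives
\[P(M,L_j)\geq P+\frac{r\min\{P(M-v,L_j),\,P/2\}}{\Lambda_v-a}\geq P\left(1+\frac{\xi_j}{\Lambda_v-a}\right).\]
For $j\notin J$ we use $P(M,L_j)\geq P$. Multiplying, and recalling that $\xi\leq a<\Lambda_v$, we get
\[|\mathcal{C}|\geq P^a\left(1+\frac{\xi}{\Lambda_v-a}\right)\geq P^a\left(1+\frac{\xi}{\Lambda_v-\xi}\right)=P^a\left(1-\frac{\xi}{\Lambda_v}\right)^{-1}.\]
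Lemma~\ref{lem: loss} now yields $f_a(M)\geq P^a$, so $a$ is not exceptional. This is a contradiction.
\end{proof}

Note that $\Lambda_v\geq2^{n-1}$. An exceptional value thus requires a color in the list of $u$ that appears on $N(v)$ in only an exponentially small proportion of the colorings of $M-v$. Our strategy is to bound this proportion from below.

\subsection{Technical Lemmas} \label{technical}

For $M=K_2$ the hypothesis $\Lambda_v>a$ fails, so we treat this graph directly.

\begin{lem} \label{lem: K2}
If $M=K_2$, then $a$ is not exceptional.
\end{lem}

\begin{proof}
Let $uv$ be the edge of $M$. Here $m=a+1$, $P=m(m-1)$, $\Lambda_v=a$, and $P(M-v,L_j)=m$. Also $P(M,L_j)=P+|F_j(v)|$, so $P/P(M,L_j)=1-\xi_j/m$. Therefore
\[\frac{P^a}{|\mathcal{C}|}\leq\prod_{j\in J}\left(1-\frac{\xi_j}{m}\right)\leq\left(1-\frac{\xi}{am}\right)^a\leq1-\frac{\xi}{2a}.\]
The second step is the AM-GM inequality, with the product padded by ones to $a$ factors. For the third step, the left side is convex in $\xi$ on $[0,a]$ and the right side is linear. The two sides agree at $\xi=0$, and at $\xi=a$ the inequality reads $(1+1/a)^{-a}\leq1/2$, which is true. By Lemma~\ref{lem: loss}, $f_a(M)\geq(1-\xi/(2a))|\mathcal{C}|\geq P^a$.
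\end{proof}

In the next two lemmas, $uv$ is an edge of $M$, and
\[D=N(u)-N[v],\qquad D_0=\{w\in D:d(w)\geq m-2\},\qquad\Gamma=\prod_{w\in D}\frac{A(w)}{A(w)-1}.\]
Observe that $A(w)=2$ for $w\in D_0$, while $A(w)=m-d(w)\geq3$ for $w\in D-D_0$.

\begin{lem} \label{lem: local}
Suppose $|D_0|\leq1$. If $L'$ is an $m$-assignment for $M-v$ and $T\subseteq L'(u)$ has size at least $2$, then
\[\frac{1}{|T|}\sum_{p\in T}B_v(L',p)\geq\frac{P(M-v,L')}{m\Gamma}.\]
\end{lem}

\begin{proof}
Choose a proper $L'$-coloring $\phi$ of $M-v$ and a color $p\in T$, independently and uniformly at random. We must show that $\Pr[p\in\phi(N(v))]\geq1/(m\Gamma)$.

Since $|D_0|\leq1$ and $|T|\geq2$, we have $\Pr[p\notin\phi(D_0)]\geq2^{-|D_0|}$. Let $w\in D-D_0$. Given $p$ and the colors of all vertices other than $w$, the color $\phi(w)$ is uniform on a set of size at least $m-d(w)=A(w)$. So it differs from $p$ with conditional probability at least $1-1/A(w)$. Applying this to the vertices of $D-D_0$ one at a time, we find that
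\[\Pr[p\notin\phi(D)]\geq2^{-|D_0|}\prod_{w\in D-D_0}\left(1-\frac{1}{A(w)}\right)=\frac1\Gamma.\]

Finally, condition on $p$ and on the colors of all vertices other than $u$, and suppose $p\notin\phi(D)$. Every neighbor of $u$ in $M-v$ lies in $D\cup N(v)$. So either $p$ already appears on $N(v)$, or $p$ is available at $u$. In the latter case $\phi(u)=p$ with conditional probability at least $1/m$. As $u\in N(v)$, the result follows.
\end{proof}

\begin{lem} \label{lem: product}
If $k\geq3$ and $|D_0|\leq1$, then $\Lambda_v-a\geq m\Gamma$.
\end{lem}

\begin{proof}
Since $\Gamma\geq1$, it is enough to show that
\[W=\frac{\Lambda_v}{\Gamma}=\prod_{w\in D}(A(w)-1)\prod_{w\notin D\cup\{v\}}A(w)\]
is at least $m+a$. If $M$ is complete, then $D=\emptyset$ and $W=a^{k-1}\geq3a>2a+k-1=m+a$, where we used $a\geq k\geq3$.

Suppose $M$ is not complete. The only non-complete vertex-critical graph on at most five vertices is $C_5$, so $M=C_5$ or $n\geq6$. Let $\alpha=\max\{2,m-\Delta(M)\}$. The $n-1$ factors of $W$ are positive integers, and at most one of them equals $1$. The vertex $v$ has at least two neighbors, and each contributes a factor of at least $\alpha$. Hence $W\geq\alpha^22^{n-4}$.

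If $M=C_5$, then $\alpha=a$ and $W\geq2a^2\geq2a+2=m+a$. If $n\geq6$, then $2^{n-3}\geq n$. Since $m\leq\alpha+n-1$ and $a\leq m-2$, we get
\[W\geq\alpha2^{n-3}\geq\alpha n\geq2\alpha+2(n-2)\geq2m-2\geq m+a.\qedhere\]
\end{proof}

\subsubsection{Applying Alon's Degree Bound}

When $M$ has many vertices of large degree, changing one color at a time no longer suffices. We instead reserve a random set of colors, a standard device in list coloring (see, e.g.,~\cite{A92}), and use it to recolor many vertices at once. The only information about degrees that we need comes from a theorem of Alon.

\begin{thm}[\cite{A00}] \label{thm: Alon}
Let $s\in\N$. If a graph $G$ has minimum degree greater than $4(s^2+1)^24^s/(\log_2e)^2$, then $\chi_\ell(G)>s$.
\end{thm}

Taking $s=k-1$, we see that every nonempty subgraph of a $(k-1)$-choosable graph has a vertex of degree at most $k^44^k$. Consequently, a $(k-1)$-choosable graph has average degree at most $2k^44^k$.

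\begin{lem} \label{lem: recolor}
Suppose $k\geq4$ and $m\geq40k\log_2k+1$. Let $G$ be a $(k-1)$-choosable graph with $\nu+1\geq m$ vertices, let $L'$ be an $m$-assignment for $G$, and let $u\in V(G)$ and $p\in L'(u)$. Then at least $2^{-\nu}P(G,L')$ proper $L'$-colorings of $G$ give $u$ the color $p$.
\end{lem}

\begin{proof}
Let $Z=P(G,L')$, and let $Z^*$ be the number of proper $L'$-colorings that give $u$ the color $p$. Put
\[U=V(G)-\{u\},\qquad\sigma=1+\ln m,\qquad\theta=\frac{0.6}{\sigma},\qquad z=\frac{m-1}{\sigma}.\]

Let $R$ be any set of colors with $p\notin R$. Call $w\in U$ \emph{poor} if $|L'(w)\cap R|\leq k-2$. For $w\in U$, define $C(w)=L'(w)-\{p\}$ if $w$ or one of its neighbors in $U$ is poor, and $C(w)=L'(w)\cap R$ otherwise.

Since $G[U]$ is $(k-1)$-choosable, it has a proper $L'$-coloring $g$ that avoids $p$ and uses a color of $R$ on each vertex that is not poor. Extend $g$ to a proper $L'$-coloring of $G$ by setting $g(u)=p$. By the definition of $C(w)$,
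\begin{equation} \label{eq: reserve}
L'(w)\cap g(N_G[w])\subseteq C(w)\cup\{p\}\qquad\text{for each }w\in U.
\end{equation}

Given a proper $L'$-coloring $\phi$ of $G$, let
\[W_\phi=\{u\}\cup\{w\in U:\phi(w)\in C(w)\cup\{p\}\},\]
and let $\phi^*$ agree with $g$ on $W_\phi$ and with $\phi$ elsewhere. If $w\notin W_\phi$, then $\phi(w)\notin g(N_G[w])$ by (\ref{eq: reserve}). This has two consequences. First, $\phi^*$ is a proper $L'$-coloring, and it gives $u$ the color $p$. Second, $W_\phi$ is exactly the set on which $\phi^*$ agrees with $g$, so $\phi^*$ determines $W_\phi$.

Let $\tau(\phi)$ be the number of $w\in U$ with $\phi(w)\in C(w)$, and give $\phi$ the weight $m^{-\tau(\phi)}$. To recover $\phi$ from $\phi^*$, it suffices to specify $\phi(u)$ and, for each $w\in W_\phi-\{u\}$, either the color $p$ or a color in $C(w)$. So the colorings $\phi$ with a given image $\phi^*$ have total weight at most $m\prod_{w\in U}(1+|C(w)|/m)$. Taking $\phi$ uniformly at random and using Jensen's inequality, we obtain
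\[Z^*\,m\prod_{w\in U}\left(1+\frac{|C(w)|}{m}\right)\geq Z\,\mathbb{E}\left[m^{-\tau(\phi)}\right]\geq Z\,m^{-\mathbb{E}[\tau(\phi)]}.\]
Thus, for every choice of $R$,
\begin{equation} \label{eq: log}
\ln\frac{Z}{Z^*}\leq\ln m+\sum_{w\in U}\left(\frac{|C(w)|}{m}+\Pr_\phi[\phi(w)\in C(w)]\,\ln m\right).
\end{equation}

Now form $R$ by including each color other than $p$ independently with probability $\theta$. Applying Markov's inequality to $4^{-|L'(w)\cap R|}$ shows that a given vertex $w\in U$ is poor with probability at most
\[4^{k-2}\left(1-\frac{3\theta}{4}\right)^{m-1}\leq\eta,\qquad\text{where }\eta=4^{k-2}e^{-0.45z}.\]
Hence each fixed color of $L'(w)$ lies in $C(w)$ with probability at most $\beta_w=\theta+(d_{G[U]}(w)+1)\eta$. The expectation over $R$ of the summand for $w$ in (\ref{eq: log}) is then at most $\sigma\beta_w$. By the remark after Theorem~\ref{thm: Alon}, the average of $d_{G[U]}(w)+1$ over $w\in U$ is at most $3k^44^k$. Since $k^4\leq5e^k$, we have $3k^44^k\cdot4^{k-2}\leq(16e)^k\leq e^{3.8k}$. Also $(\ln m)/\nu\leq1/z$, because $\nu\geq m-1$. Taking expectations in (\ref{eq: log}) and dividing by $\nu=|U|$ therefore gives
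\begin{equation} \label{eq: final}
\frac1\nu\ln\frac{Z}{Z^*}\leq\frac1z+0.6+\sigma e^{3.8k-0.45z}.
\end{equation}

It remains to estimate the right side. The quantities $\sigma$, $z$, and $z/\sigma$ are increasing functions of $m$ for $m\geq3$. Let $m_0=40k\log_2k+1$. As $k\geq4$, we have $em_0\leq e(20k^2+1)\leq k^5$, and so
\[z\geq\frac{40k\log_2k}{5\ln k}>11.5k\geq46.\]
Since $m\geq m_0\geq321$, we also have $\sigma\geq6.7$ and $z/\sigma\geq6.9$. It follows that $3.8k-0.45z\leq-0.119z\leq-0.8\sigma$, and $\sigma e^{-0.8\sigma}\leq6.7e^{-5.36}<0.04$. So the right side of (\ref{eq: final}) is less than $0.03+0.6+0.04<\ln2$, which proves that $Z^*\geq2^{-\nu}Z$.
\end{proof}

\subsection{Completing the Proofs} \label{main}

We first record the restriction that an exceptional value places on the edges of $M$.

\begin{lem} \label{lem: structure}
If $a$ is exceptional, then for all adjacent $u,v\in V(M)$, at least two vertices of $N(u)-N[v]$ have degree at least $m-2$.
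\end{lem}

\begin{proof}
By Lemma~\ref{lem: K2} and Proposition~\ref{pro: basic}(iv), we have $k\geq3$. Suppose the conclusion fails for $uv$, so that $|D_0|\leq1$. Lemma~\ref{lem: product} gives $\Lambda_v-a\geq m\Gamma>0$. Lemma~\ref{lem: key} then provides $L'$ and $T$ that contradict Lemma~\ref{lem: local}.
\end{proof}

Theorem~\ref{thm: edge} and its corollaries follow quickly.

\begin{customthm}{\ref{thm: edge}}
Let $M$ be strongly $k$-chromatic-choosable. Suppose $M$ has an edge $uv$ such that at most one vertex of $N(u)-N[v]$ has degree greater than $2k-4$. Then for each $a\in\N$, $\chi_\ell(M\square K_{a,b})=k+a$ if and only if $b\geq P_\ell(M,k+a-1)^a$.
\end{customthm}

\begin{proof}
An exceptional value would satisfy $a\geq k$, and hence $m-2>2k-4$. The edge $uv$ would then contradict Lemma~\ref{lem: structure}. So no value is exceptional, and Theorem~\ref{thm: KM} gives $f_a(M)=P_\ell(M,k+a-1)^a$ for all $a\in\N$.
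\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: classes}]
If $\Delta(M)\geq n-2$, apply Theorem~\ref{thm: edge} with $v$ a vertex of maximum degree and $u$ any neighbor of $v$. If $\Delta(M)\leq2k-4$, apply it with any edge. If $n\leq2k-1$, then one of these two cases occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: cycles}]
The graph $M=C_{2l+1}\vee K_t$ is strongly $(t+3)$-chromatic-choosable by Proposition~\ref{pro: basic}(iii). Any edge $uv$ of the cycle has $|N(u)-N[v]|\leq1$, so Theorem~\ref{thm: edge} applies, and we only need to find $P_\ell(M,t+a+2)$. From lists of size $t+a+2$, the clique can be colored in at least $(t+a+2)!/(a+2)!$ ways. Each such coloring extends to the cycle in at least $P_\ell(C_{2l+1},a+2)=(a+1)^{2l+1}-(a+1)$ ways. Constant lists attain both counts.
\end{proof}

For Theorem~\ref{thm: all} we use a simpler form of Lemma~\ref{lem: key}.

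\begin{lem} \label{lem: rare}
Suppose $a$ is exceptional. Then $k\geq4$ and $n\geq m+1$. Moreover, for each edge $uv$ of $M$ there are an $m$-assignment $L'$ for $M-v$ and a color $p\in L'(u)$ such that fewer than
\[2^{2-n}\min\{P(M-v,L'),\,P/2\}\]
proper $L'$-colorings of $M-v$ give $u$ the color $p$.
\end{lem}

\begin{proof}
Theorem~\ref{thm: edge} applies to $K_2$ and to odd cycles, so $k\geq4$ by Proposition~\ref{pro: basic}(iv). Applying Lemma~\ref{lem: structure} with $v$ of maximum degree shows that $n\geq\Delta(M)+3$ and $\Delta(M)\geq m-2$. Hence $n\geq m+1=k+a$.

For any edge $uv$, we now have $\Lambda_v-a\geq2^{n-1}-(n-4)\geq2^{n-2}$. Take $L'$ and $T$ from Lemma~\ref{lem: key}, and choose $p\in T$ with $B_v(L',p)$ as small as possible. Every proper $L'$-coloring of $M-v$ that gives $u$ the color $p$ is counted by $B_v(L',p)$, so the bound follows.
\end{proof}

The last ingredient is an inequality of Kaul, Mudrock, and Sharma. It can be seen by deleting a uniformly random color from each list of an $(s+1)$-assignment, independently for each vertex.

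\begin{lem}[\cite{KMS24}] \label{lem: shameful}
For every graph $G$, the ratio $P_\ell(G,s)/s^{|V(G)|}$ is a nondecreasing function of $s\in\N$.
\end{lem}

We will see that each exceptional value forces an exponentially large jump in this ratio, and that there is room for only a few such jumps.

\begin{customthm}{\ref{thm: all}}
Let $M$ be strongly $k$-chromatic-choosable with $k\geq2$.
\begin{enumerate}[i)]
\item We have $f_a(M)=P_\ell(M,k+a-1)^a$ for every $a\geq 40k\log_2k$.
\item We have $f_a(M)=P_\ell(M,k+a-1)^a$ for all but at most $\log_2k+5$ values of $a\in\N$.
\item We have $f_a(M)\geq\left(1-2k/4^k\right)P_\ell(M,k+a-1)^a$ for every $a\in\N$.
\end{enumerate}
\end{customthm}

\begin{proof}
By Lemma~\ref{lem: rare} we may assume $k\geq4$. Fix an edge $uv$ of $M$.

For Statement~(i), suppose $a\geq40k\log_2k$ is exceptional, and take $L'$ and $p$ from Lemma~\ref{lem: rare}. The graph $M-v$ is $(k-1)$-choosable and has $n-1\geq m$ vertices, and $m\geq40k\log_2k+1$. By Lemma~\ref{lem: recolor} with $\nu=n-2$, at least $2^{2-n}P(M-v,L')$ proper $L'$-colorings of $M-v$ give $u$ the color $p$. This contradicts the choice of $L'$ and $p$.

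For Statement~(ii), let $G=M-\{u,v\}$, and for integers $s\geq k-1$ let
\[h(s)=\frac{P_\ell(G,s)^{1/(n-2)}}{s}.\]
By Lemma~\ref{lem: shameful}, $h$ is nondecreasing. Since $G$ is $(k-1)$-choosable, $1/(k-1)\leq h(s)\leq1$. We also use the function $\lambda(x)=\log_2(x^2/2)/(x-1)$, which is decreasing for $x\geq4$.

Suppose $a$ is exceptional, and take $L'$ and $p$ from Lemma~\ref{lem: rare}. Every proper $L'$-coloring of $G$ that avoids $p$ extends to $M-v$ by giving $u$ the color $p$. Also $P\leq m^2P_\ell(G,m)$, as we see by extending an optimal $m$-assignment for $G$ to $M$. Therefore
\[P_\ell(G,m-1)<2^{1-n}P\leq2^{2-n}\,\frac{m^2}{2}\,P_\ell(G,m).\]
Taking $(n-2)$th roots and using $m\leq n-1$, we get
\begin{equation} \label{eq: jump}
\frac{h(m)}{h(m-1)}>\frac{m-1}{m}\,2^{1-\lambda(n-1)}.
\end{equation}

Let $t=\lfloor\log_2k\rfloor+6$, so that $t\geq8$ and $2^{t-6}\leq k<2^{t-5}$. Suppose there are $t$ exceptional values, and let $m_1<\dots<m_t$ be the corresponding values of $m$. Then $m_i\geq2k-2+i$ for each $i\in[t]$. Multiplying the inequalities (\ref{eq: jump}) and using the monotonicity of $h$ gives
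\[k-1\geq\frac{h(m_t)}{h(m_1-1)}\geq\prod_{i=1}^t\frac{h(m_i)}{h(m_i-1)}>\frac{2k-2}{2k-2+t}\,2^{t-t\lambda(n-1)}.\]
Since $k<2^{t-5}$ and $t/2\leq2^{t-6}$, it follows that
\begin{equation} \label{eq: budget}
2^{t\lambda(n-1)}>\frac{2^t}{k-1+t/2}>\frac{64}{3}>2^{4.4}.
\end{equation}
On the other hand, $n-1\geq m_t\geq2^{t-5}+t-2$, and the last expression lies between $14$ and $2^{t-4}$. Hence
\[t\lambda(n-1)\leq t\lambda(2^{t-5}+t-2)\leq\frac{t(2t-9)}{2^{t-5}+t-3}\leq\frac{56}{13}<4.4.\]
For the third inequality, note that the fraction equals $56/13$ at $t=8$. For $t\geq8$, increasing $t$ by one multiplies its numerator by at most $81/56<3/2$ and its denominator by at least $3/2$. We have contradicted (\ref{eq: budget}), so there are at most $t-1\leq\log_2k+5$ exceptional values.

For Statement~(iii), we may assume that $a$ is exceptional. Then $a\geq k$, and $n\geq k+a$ by Lemma~\ref{lem: rare}. Thus
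\[\frac{\xi}{\Lambda_v}\leq\frac{a}{2^{n-1}}\leq\frac{2}{2^k}\cdot\frac{a}{2^a}\leq\frac{2k}{4^k}.\]
The result now follows from Lemma~\ref{lem: loss} and the inequality $|\mathcal{C}|\geq P^a$.
\end{proof}

\end{document}
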